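# Convexity of the locus of uniformizability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Böckle and Hartl proved that in a rigid analytic family of $t$-motives the locus of uniformizability is Berkovich open. We show that it is also pseudoconvex, to a degree governed by the rank. For a $\tau$-sheaf of rank $r$ on an affinoid or quasi-Stein base of any dimension, the coherent cohomology of this locus vanishes in all degrees $\ge r$. The same holds for the locus on which there are at least $k$ independent $\tau$-invariants. The bound is optimal for all $k$ and $r$, and it yields a Hartogs theorem for uniformizability. We also determine exactly which subsets of an affinoid occur as loci of analytic triviality when the rank is not restricted.

## Introduction

In complex analysis, the domain of existence of an analytic object is seldom an arbitrary open set. By the theorem of Hartogs, a domain of holomorphy in dimension at least two has no compact holes. Andreotti and Grauert [AG] introduced a scale of convexity conditions which imply the vanishing of coherent cohomology from some degree on. In this article we prove such a vanishing theorem for the locus on which a family of $t$-modules can be uniformized.

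Anderson [An] showed that an abelian $t$-module is uniformizable precisely when its $t$-motive is analytically trivial, and that this may fail. Böckle and Hartl [BH] studied the condition for families of $\tau$-sheaves. Over an affinoid $X$ with algebra $B$, such a family is a projective $B\langle t\rangle$-module of some rank $r$ with a Frobenius-linear endomorphism $\tau$. For an analytic point $x$, let $h(x)\le r$ be the rank over $\mathbb F_q[t]$ of the $\tau$-invariants in the geometric fiber, and put
$$U_k=\{x\in X: h(x)\ge k\},\qquad 1\le k\le r .$$
Then $U_r$ is the locus of analytic triviality. It is open by [BH, Thm. 5.5]. In [BH, Question 5.7], which originates with Pink, it is asked whether its complement is special, that is, a finite union of affinoid subdomains.

Gardeyn [Ga] characterized analytic triviality by the reduction at infinity. Hartl [Ha] used this to show that the uniformizable locus is formally closed in formal families of abelian sheaves. The number $h(x)$ for non-uniformizable $t$-motives was studied by Grishkov and Logachev [GL].

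Our main result, **Theorem 2.1**, states that every $U_k$ is open and satisfies
$$H^i(U_k,\mathcal G)=0\qquad\text{for all } i\ge r \text{ and all coherent sheaves }\mathcal G \text{ on } U_k .$$
Nothing is assumed about $\tau$, or about the dimension or the singularities of $X$.

In Section 1 we show that the $\tau$-invariants are parametrized by a quasi-Stein space which is étale over $X$. This is a global form of the Key-Lemma [BH, 3.1].

In Section 2 we prove the vanishing theorem. We resolve $U_k$ by spaces of flags of invariants, somewhat as Orlik [Or] resolves the complement of a period domain. Each flag space is the quotient of a quasi-Stein space by an arithmetic group. We bound its cohomology through the action of that group on a Bruhat–Tits building, following the method of Serre [Se].

In Section 3 we deduce a continuity principle. In particular, a family of rank $r$ on a closed polydisc of dimension $>r$ which is uniformizable on the unit sphere is uniformizable everywhere.

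In Section 4 we drop the restriction on the rank. **Theorem 4.1** says that the loci of analytic triviality are exactly the sets
$$\{\max\nolimits_i|g_i|<\max\nolimits_j|f_j|\}$$
where the common zeros of the $f_j$ are the zeros of a section of a line bundle. If $\tau$ is injective on all fibers, the complements are exactly the special subsets. This answers the question of Böckle, Hartl and Pink and proves its converse.

Section 5 contains the constructions for the converse. It also shows that the degree $r$ in the vanishing theorem cannot be lowered for any $k$, and that for $k<r$ the set $U_k$ need not be given by finitely many inequalities.

## 1. The Space of $\tau$-Invariants

### 1.1 Definitions

Let $A$ be the ring of functions regular away from a closed point $\infty$ on a smooth projective geometrically irreducible curve over $\mathbb F_q$. Let $K_\infty$ be the completion of its fraction field at $\infty$. Fix a non-constant $t\in A$.

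Let $L\supset\mathbb F_q$ be a complete non-archimedean field, and fix $\pi\in L$ with $0<|\pi|<1$. Whenever abelian $t$-modules are mentioned, $A=\mathbb F_q[t]$ and $K_\infty\subset L$, and $\theta\in L$ is the image of $t$.

Analytic spaces are good, Hausdorff, strictly analytic Berkovich spaces. A space $X$ is *quasi-Stein* if it has affinoid domains $X_1\subset X_2\subset\cdots$ such that every point has some $X_m$ as a neighborhood and the maps $\mathcal O(X_{m+1})\to\mathcal O(X_m)$ have dense image. Affinoids and analytifications of affine varieties are quasi-Stein. We use three standard facts.

* Coherent sheaves on a quasi-Stein space have no higher cohomology [Ki].
* A coherent sheaf has the same cohomology in the usual, the rigid and the étale topology. Étale morphisms are open, and exactness of étale sheaves can be tested at geometric points [Be, §§1.3, 3.2, 4.2].
* (Lang) A finite-dimensional vector space over an algebraically closed field with an injective $q$-linear endomorphism is spanned by fixed vectors. Hence a non-nilpotent $q$-linear endomorphism has a non-zero fixed vector.

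For an affinoid algebra $B$, let $\sigma$ be the continuous endomorphism of $A\otimes_{\mathbb F_q[t]}B\langle t\rangle$ which fixes $A$ and is the $q$-power map on $B$. A *$\tau$-sheaf* of rank $r$ on $\mathcal M(B)$ is a projective module $M$ of rank $r$ over this ring with a $\sigma$-linear map $\tau:M\to M$. By gluing one obtains $\tau$-sheaves $\mathcal F$ on any analytic space $X$. These are the locally free rigid analytic $\tau$-sheaves over $A(1)$ of [BH]. We write $\mathcal F^\tau$ for the étale sheaf of invariants.

For $x\in X$, let $\Lambda_x$ be the $A$-module of invariants of the fiber over a complete algebraically closed extension of $\mathcal H(x)$. By Proposition 1.2 below it does not depend on the extension. Put $h(x)=\operatorname{rk}_A\Lambda_x$ and $U_k=\{h\ge k\}$. The fiber at $x$ is *analytically trivial* if $h(x)=r$. For the $\tau$-sheaf of a family of abelian $A$-modules, $U_r$ is the locus of uniformizability [BH, Thm. 8.15].

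A submodule is *saturated* if the quotient by it is torsion-free.

### 1.2 Fibers

Throughout, $F$ denotes a complete algebraically closed extension of $L$, with residue field $\tilde F$. We put $T=F\langle t\rangle$, which is a principal ideal domain. The following lemma is essentially due to Anderson [An, §2]; compare [BH, Lemma 4.2].

**Lemma 1.1.** *Let $M$ be a finite free $T$-module with a $\sigma$-linear map $\tau$. Then $M^\tau$ is finite free over $\mathbb F_q[t]$. If $W\subset M^\tau$ is saturated, then $W\otimes T\to M$ is injective with free cokernel $M'$, and $M'^{\,\tau}=M^\tau/W$.*

*Proof.* We first show that a submodule $N\subset T^n$ with $\sigma N\subset N$ is generated by $N^\sigma$. Its reduction $\tilde N\subset\tilde F[t]^n$ is spanned by vectors in $\mathbb F_q[t]^n$, by Lang's theorem in each bounded degree. If $v\in N$ reduces to such a vector $v_0$, then $\sigma^jv\to v_0$. As $N$ is closed, $v_0\in N$. Thus $\tilde N=N^\sigma\otimes\tilde F$.

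Let $V$ be an $\mathbb F_q$-complement of $N^\sigma$ in $\mathbb F_q[t]^n$. Then $N\cap(V\widehat\otimes F)$ has no element of norm one, so it is zero. Hence $N=N^\sigma\widehat\otimes F=N^\sigma T$.

Now let $v_1,\dots,v_n\in M^\tau$ be independent over $\mathbb F_q[t]$. The kernel of the resulting map $T^n\to M$ is $\sigma$-stable and has no non-zero invariant, so it vanishes. We may therefore take $n$ maximal.

Let $M_1$ be the saturation of $T^n$ in $M$. It is $\tau$-stable and contains $M^\tau$. Let $a$ be the monic Weierstrass polynomial generating the annihilator of $M_1/T^n$. From $a\,\tau(M_1)\subset T^n$ we get $\sigma^{-1}(a)M_1\subset T^n$. Hence $a$ divides $\sigma^{-1}(a)$, and so $a=\sigma(a)$. Applying the first step to $aM_1$ shows that $M^\tau$ is free of rank $n$ and that $M_1=M^\tau\otimes T$.

Since $W$ is a direct summand of $M^\tau$, the module $W\otimes T$ is a direct summand of $M$. The last assertion follows from the snake lemma, because $1-\sigma$ is surjective on $T$. ∎

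### 1.3 Representability

**Proposition 1.2.** *Let $\mathcal F$ be a $\tau$-sheaf on a quasi-Stein space $X$. The functor which sends $Y\to X$ to the invariants of $\mathcal F_Y$ is represented by a quasi-Stein space $E$, compatibly with extension of $L$. The map $E\to X$ is étale. For $0\ne a\in A$, multiplication by $a$ is an open and closed immersion $E\to E$.*

*Proof.* Suppose first that $X=\mathcal M(B)$. To construct $E$ we may forget the action of $A$ and add a summand on which $\tau=0$. So assume that $M$ is free over $B\langle t\rangle$.

In a monomial basis, a section over an affinoid $B$-algebra $C$ is a null sequence $(v_\alpha)_{\alpha\ge1}$ in $C$. It is invariant if and only if
$$v_\alpha=\sum_\beta\Delta_{\alpha\beta}\,v_\beta^q\qquad\text{for all }\alpha. \tag{1.1}$$
Here the $\Delta_{\alpha\beta}\in B$ are bounded, and they tend to zero as $\alpha\to\infty$ for fixed $\beta$. After rescaling the basis we have $|\Delta_{\alpha\beta}|\le|\pi|$ in a fixed Banach algebra norm.

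Let $E_N$ be the subfunctor defined by the pointwise inequalities
$$|\pi^Nv_\alpha|\le1\quad(\alpha\le N),\qquad |v_\alpha|\le1\quad(\alpha>N). \tag{1.2}$$
Choose $N'\ge N$ with $|\Delta_{\alpha\beta}|\le|\pi|^{qN}$ for $\beta\le N$ and $\alpha>N'$. Put
$$R=B\langle\pi^Nv_1,\dots,\pi^Nv_N,v_{N+1},\dots,v_{N'}\rangle .$$
The right sides of (1.1) for $\alpha>N'$ define a contraction of the unit ball in the space of null sequences $(v_\alpha)_{\alpha>N'}$ in $R$. Let $(y_\alpha)$ be its fixed point. Substitute it in the first $N'$ equations, and let $R'$ be the quotient of $R$ by these equations.

We claim that $\mathcal M(R')$ represents $E_N$. A point $v\in E_N(C)$ gives a map $R\to C$, and we must show that $e_\alpha=v_\alpha-y_\alpha$ vanishes for $\alpha>N'$. We have $e_\alpha=\sum_{\beta>N'}\Delta_{\alpha\beta}e_\beta^q$, and all $e_\alpha$ have supremum seminorm at most one. So they have supremum seminorm zero and lie in the nilradical of $C$. The same equation puts them in every power of the nilradical. This proves the claim.

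The Jacobian matrix of the $N'$ equations is the identity, because derivations kill $q$-th powers. So $E_N\to X$ is étale in the rigid sense. It is étale in the sense of Berkovich where the first $N'$ inequalities in (1.2) are strict, since there it has no boundary; compare [BH, Prop. 8.11].

On each $E_{N''}$ the universal sequence tends to zero, so all but finitely many of the inequalities (1.2) hold strictly everywhere. This has three consequences for $N''\ge N$:

* $E_N$ is a Weierstrass domain in $E_{N''}$;
* the locus $E_N^\circ$ where all inequalities (1.2) are strict is open in $E_{N''}$;
* $E_N\subset E_{N''}^\circ$ for large $N''$.

Hence $E=\bigcup E_N=\bigcup E_N^\circ$ is quasi-Stein and étale over $X$. It represents the functor, because every invariant over $C$ satisfies (1.2) for some $N$. The argument also applies to affinoid algebras $C$ over extensions of $L$.

For quasi-Stein $X=\bigcup X_m$, glue the spaces $E|_{X_m}=\bigcup_NE_{m,N}$. Choose $Y_m=E_{m,N(m)}$ inductively so that it contains $Y_{m-1}$ and all $E_{j,m}$ with $j\le m$. Every point of $E$ then has some $Y_m$ as a neighborhood. For large $N$,
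$$Y_m\subset Y_{m+1}|_{X_m}\subset E_{m,N}.$$
So $\mathcal O(Y_{m+1}|_{X_m})\to\mathcal O(Y_m)$ has dense image. The map $\mathcal O(Y_{m+1})\to\mathcal O(Y_{m+1}|_{X_m})$ has dense image by base change. Thus $E$ is quasi-Stein.

Finally, multiplication by $a$ identifies $E$ with the closed subspace of $E$ where the universal invariant vanishes in the vector bundle $\mathcal F/a\mathcal F$. It is a morphism between étale $X$-spaces, so it is étale. An étale closed immersion is open. ∎

**Corollary 1.3.** *Let $P$ be a finite projective $A$-module. The homomorphisms $P\to\mathcal F^\tau$ which are injective with saturated image in every geometric fiber are represented by a quasi-Stein space $\operatorname{Fr}_P(\mathcal F)$, étale over $X$. In particular every $U_k$ is open.*

*Proof.* By the proposition applied to $P^\vee\otimes_A\mathcal F$, all homomorphisms $\alpha:P\to\mathcal F^\tau$ are represented by a quasi-Stein space which is étale over $X$. The required condition is that $\alpha(v)\notin aE$ for all $a\ne0$ and all $v\in P\setminus aP$. Each of these conditions is open and closed. So together they define a union of connected components, which is again quasi-Stein.

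The set $U_k$ is the union of the images of the $\operatorname{Fr}_P(\mathcal F)$ with $\operatorname{rk}P=k$, so it is open. ∎

## 2. The Vanishing Theorem

**Theorem 2.1.** *Let $\mathcal F$ be a $\tau$-sheaf of rank $r$ on a quasi-Stein space $X$, and let $\rho\le r$ be the maximum of $h$ on $X$. For every $k\ge1$ and every coherent sheaf $\mathcal G$ on $U_k$,*
$$H^i(U_k,\mathcal G)=0\qquad\text{for all } i\ge\rho .$$

We work on the étale site of $U=U_k$. For a sheaf of sets $\mathcal S$, let $\mathbb Z[\mathcal S]$ be the free abelian sheaf on $\mathcal S$, and put $H^i(\mathcal S,\mathcal G)=\operatorname{Ext}^i(\mathbb Z[\mathcal S],\mathcal G)$. For representable $\mathcal S$ this is the usual cohomology.

**Lemma 2.2.** *Let $P_0,\dots,P_p$ be non-zero finite projective $A$-modules, and let $\Gamma=\prod\operatorname{GL}(P_j)$. Let $Y$ be quasi-Stein and étale over $U$. Suppose that $\Gamma$ acts on $Y$ over $U$, freely on geometric fibers. Then the quotient sheaf satisfies*
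$$H^i(Y/\Gamma,\mathcal G)=0\qquad\text{for } i>\sum\nolimits_j(\operatorname{rk}P_j-1).$$

*Proof.* Put $V=\mathcal G(Y)$. The terms of the Čech nerve of the torsor $Y\to Y/\Gamma$ are disjoint unions of copies of $Y$. By Kiehl's theorem, $H^i(Y/\Gamma,\mathcal G)=H^i(\Gamma,V)$.

Let $G\subset\Gamma$ be finite. We show that $H^i(G,V)=0$ for $i>0$. Intersecting the translates of an affinoid exhaustion gives an exhaustion of $Y$ by $G$-stable affinoids $Y_m$. Put $V_m=\mathcal G(Y_m)$. Since $H^1(Y,\mathcal G)=0$, there is an exact sequence of $G$-modules
$$0\to V\to\prod V_m\to\prod V_m\to0. \tag{2.1}$$

The ring $R=\mathcal O(Y_m)$ contains an element of $G$-trace one. Otherwise the ideal $\operatorname{tr}(R)$ of $R^G$ would lie in a maximal ideal of $R$, since $R$ is integral over $R^G$. There would then be a homomorphism $\chi:R\to L^{\rm alg}$ with $\sum_{g}\chi\circ g=0$. But the $\chi\circ g$ are distinct because the action is free, so they are linearly independent.

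Therefore the identity of $\prod V_m$ is the trace of an additive endomorphism, and all Tate cohomology of $G$ with coefficients in $\prod V_m$ vanishes. By (2.1) the same is true for $V$.

Now let $\mathcal B$ be the product of the Bruhat–Tits buildings of the groups $\operatorname{PGL}(P_j\otimes_AK_\infty)$. It is a contractible cell complex of dimension $d=\sum(\operatorname{rk}P_j-1)$; see [Br]. The group $\Gamma$ is discrete in $\prod\operatorname{GL}(P_j\otimes K_\infty)$, and its determinants lie in $A^\times=\mathbb F_q^\times$. So the stabilizer in $\Gamma$ of a cell is finite and fixes that cell pointwise.

The cellular chain complex of $\mathcal B$ is thus a resolution of $\mathbb Z$ of length $d$ by direct sums of modules $\mathbb Z[\Gamma/G]$ with $G$ finite. For $i>0$ we have $\operatorname{Ext}^i_\Gamma(\mathbb Z[\Gamma/G],V)=H^i(G,V)=0$. Hence $H^i(\Gamma,V)=0$ for $i>d$. ∎

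*Proof of Theorem 2.1.* Let $\mathcal S_p$ be the sheaf on $U$ of chains
$$W_0\subset W_1\subset\dots\subset W_p\subset\mathcal F^\tau$$
of locally constant sheaves of $A$-modules such that, in every stalk, the $W_j$ are distinct and saturated and $\operatorname{rk}W_0\ge k$.

The stalk of $\mathcal S_p$ at $x$ is the set of such chains in $\Lambda_x$. Indeed, a saturated $W\subset\Lambda_x$ extends over the étale neighborhood $\operatorname{Fr}_W(\mathcal F)$ of $x$. Inclusions and equalities between such extensions which hold at $x$ hold on a smaller neighborhood, since the modules are finitely generated.

The alternating sums of the maps omitting one $W_j$ give a complex
$$\cdots\to\mathbb Z[\mathcal S_1]\to\mathbb Z[\mathcal S_0]\to\mathbb Z\to0 .$$
Its stalk at $x$ is the augmented chain complex of the poset of saturated submodules of $\Lambda_x$ of rank $\ge k$. As $x\in U_k$, this poset has the greatest element $\Lambda_x$. So the complex is exact, and we obtain a spectral sequence
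$$E_1^{p,i}=H^i(\mathcal S_p,\mathcal G)\ \Longrightarrow\ H^{p+i}(U,\mathcal G). \tag{2.2}$$

Put $W_{-1}=0$. The sheaf $\mathcal S_p$ is the disjoint union of subsheaves $\mathcal S_{P_0,\dots,P_p}$ on which $W_j/W_{j-1}$ is locally isomorphic to a given non-zero projective module $P_j$. Only those with $\operatorname{rk}P_0\ge k$ and $\sum\operatorname{rk}P_j\le\rho$ can be non-empty.

Fix such modules. Starting from $Y_{-1}=X$ and $\mathcal F_{-1}=\mathcal F$, put
$$Y_j=\operatorname{Fr}_{P_j}(\mathcal F_{j-1}),$$
and let $\mathcal F_j$ be the quotient of $\mathcal F_{j-1}|_{Y_j}$ by the submodule generated by the universal image of $P_j$.

By Lemma 1.1, the universal map from the constant $\tau$-sheaf on $P_j$ to $\mathcal F_{j-1}|_{Y_j}$ is split injective on the underlying modules of all fibers. So $\mathcal F_j$ is locally free, and the induction can continue. By the same lemma, applied on stalks, $\mathcal F_j^\tau=\mathcal F_{j-1}^\tau/P_j$. By Corollary 1.3, each $Y_j$ is quasi-Stein and étale over $X$. For $j\ge0$ it maps into $U$.

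It follows that $Y_p$ represents the chains in $\mathcal S_{P_0,\dots,P_p}$ together with isomorphisms $P_j\cong W_j/W_{j-1}$. The group $\Gamma=\prod\operatorname{GL}(P_j)$ acts freely on these data, and $Y_p/\Gamma=\mathcal S_{P_0,\dots,P_p}$.

Since $\sum(\operatorname{rk}P_j-1)\le\rho-p-1$, Lemma 2.2 gives $E_1^{p,i}=0$ for $p+i\ge\rho$. The theorem follows from (2.2). ∎

## 3. The Continuity Principle

Let $\mathbb B^n$ be the closed unit polydisc with coordinates $z_1,\dots,z_n$, where $n\ge1$. Let $S=\{\max_i|z_i|=1\}$ be its unit sphere. Let $Y$ be a geometrically integral affinoid. The next lemma adapts the classical argument with the Bochner–Martinelli class.

**Lemma 3.1.** *Let $U\subset\mathbb B^n\times Y$ be an open set containing $S\times Y$ and $\mathbb B^n\times V$, for some non-empty affinoid domain $V\subset Y$. Suppose that $(0,y)\notin U$ for some $y\in Y(L)$. Then $H^n(U,\mathcal I)\ne0$, where $\mathcal I$ is the ideal sheaf of the fiber over $y$.*

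*Proof.* Cover $S\times Y$ by the $n$ affinoids $\{|z_i|=1\}$. A Čech cochain of degree $n-1$ is a Laurent series in $z_1,\dots,z_n$, and the monomial $(z_1\cdots z_n)^{-1}$ does not occur in a coboundary. Its coefficient defines a map
$$\operatorname{res}:H^{n-1}(S\times Y,\mathcal O)\to\mathcal O(Y),$$
which is compatible with base change in $Y$. It vanishes on classes coming from $\mathbb B^n\times Y$.

The cochain $(z_1\cdots z_n)^{-1}$ for the covering by the sets $\{z_i\ne0\}$ defines a class in $H^{n-1}(\mathbb B^n\setminus\{0\},\mathcal O)$ with residue one. Restrict it to the fiber of $U$ over $y$. If $H^n(U,\mathcal I)=0$, this class lifts to some $\xi\in H^{n-1}(U,\mathcal O)$.

The function $\operatorname{res}(\xi)$ then has value one at $y$ and vanishes on $V$. This is impossible, because $\mathcal O(Y)\to\mathcal O(V)$ is injective. ∎

**Theorem 3.2.** *Let $\mathcal F$ be a $\tau$-sheaf of rank $r\le n$ on $\mathbb B^n\times Y$, and let $k\ge1$. If $U_k$ contains $S\times Y$ and the whole fiber over one point of $Y$, then $U_k=\mathbb B^n\times Y$.*

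*Proof.* The complement of $U_k$ is compact, so its image in $Y$ is closed. Hence $U_k$ contains $\mathbb B^n\times V$ for some non-empty affinoid domain $V$.

Suppose that the complement has a point. After extending $L$ we may assume that this point is rational. It does not lie on $S\times Y$, so a translation preserving $S$ moves it to a point $(0,y)$. Now Lemma 3.1 contradicts Theorem 2.1. ∎

**Corollary 3.3.** *Let $\mathcal F$ be a $\tau$-sheaf of rank $r<n$ on $\mathbb B^n$. If $U_k\supset S$, then $U_k=\mathbb B^n$. In particular, a family of abelian $A$-modules of rank $r<n$ on $\mathbb B^n$ which is uniformizable on $S$ is uniformizable.*

*Proof.* Apply the theorem to $\mathbb B^{n-1}\times\mathbb B^1$ and the fiber $z_n=1$. ∎

## 4. Inequalities for Analytic Triviality

For a finite family $f=(f_j)$ of functions we write $|f|=\max_j|f_j|$.

**Theorem 4.1.** *Let $X=\mathcal M(B)$ be affinoid and let $U\subset X$.*

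(a) *$U$ is the locus of analytic triviality of a $\tau$-sheaf if and only if $U=\{|g|<|f|\}$ for finite families $f,g$ in $B$ such that the common zeros of $f$ are the zeros of a section of a line bundle on $X$.*

(b) *$U$ is the locus of analytic triviality of a $\tau$-sheaf with $\tau$ injective on all geometric fibers if and only if $X\setminus U$ is special.*

(c) *Every special subset of $X$ is the non-uniformizable locus of a family of abelian $t$-modules.*

The injectivity in (b) is needed: for $\tau=z\sigma$ on the unit disc, the complement of $U$ is the origin.

In this section we prove the "only if" assertions. For these we may restrict coefficients to $\mathbb F_q[t]$. We put $[n]=(q^n-1)/(q-1)$.

### 4.1 Balanced Operators

We use Newton polygons with abscissae $q^i$, as is done for additive polynomials and for Mahler equations [CDDM, FP].

Let $Q$ be the fraction field of $T$, with the Gauss norm. For $a\in Q^\times$, choose $c\in F$ with $|c|=|a|$, and let $\deg a$ be the degree of the reduction of $a/c$ in $\tilde F(t)$. Put
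$$\|a\|=|a|\,\gamma^{\deg a},$$
where $\gamma$ is a symbol infinitesimally larger than one. This is a valuation of rank two. We have $|\sigma a|=|a|^q$ and $\deg\sigma a=\deg a$.

For a vector, or for an operator in the twisted polynomial ring $Q[\tau]$, we let $\|\cdot\|$ be the maximum over its coefficients. We then define $|\cdot|$ and $\deg$ by the displayed formula. For non-zero operators,
$$\deg(D_1D_2)=\deg D_1+\deg D_2\qquad\text{if }|D_2|=1. \tag{4.1}$$
To see this, scale so that $|D_1|=1$ and reduce to $\tilde F(t)[\tau]$. Then divide by powers of the central element $t$ and reduce at $t=\infty$ to the domain $\tilde F[\tau]$.

**Definition 4.2.** An operator $D=\sum b_i\tau^i$ is *balanced* if the operator $Dc=\sum b_ic^{q^i}\tau^i$ satisfies $\deg(Dc)\le0$ for all $c\in F^\times$.

Let $M$ be a free $T$-module of rank $r$ with injective $\tau$. Let $m\in M$ be *cyclic*, meaning that $m,\tau m,\dots,\tau^{r-1}m$ is a basis of $M\otimes Q$. Let $D=\sum_{i=0}^rb_i\tau^i$ be the monic operator with $Dm=0$. Since $\tau$ is injective and $\sigma$ is bijective on $Q$, we have $b_0\ne0$.

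**Lemma 4.3.** *The module $M^\tau$ has rank $r$ if and only if $D$ is balanced.*

*Proof.* We use induction on $r$, the case $r=0$ being trivial.

Suppose first that $M^\tau\ne0$. Let $v$ generate a saturated submodule of rank one, and put $M'=M/Tv$. Then $\tau$ is injective on $M'$, and the image of $m$ is cyclic. Let $D'$ be its monic operator. We have $D'm=wv$ with $w\in Q^\times$, so
$$D=(\tau-b)D',\qquad b=\sigma(w)/w,\qquad \deg b=0 .$$
Given $c$, choose $c'\in F$ with $|c'|=|D'c|$. Applying (4.1) to $Dc=((\tau-b)c')(c'^{-1}D'c)$ gives $\deg(Dc)=\deg(D'c)$. Thus $D$ is balanced if and only if $D'$ is. In this case the assertion follows from Lemma 1.1 and induction.

It remains to show that $M^\tau\ne0$ if $D$ is balanced and $r\ge1$. As in Drinfeld's work on degenerations of shtukas [Dr], we pass to a $\tau$-stable lattice with non-nilpotent reduction. Replacing $m$ by $c^{-1}m$ replaces $D$ by $c^{-q^r}Dc$. So we may assume $\max_{i<r}|b_i|=1$. As $D$ is balanced, $\|b_i\|\le1$ for all $i$.

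Use $m,\dots,\tau^{r-1}m$ as coordinates. Then $M$ is a closed submodule of $a^{-1}T^r$ for some $a\in T$ with $|a|=1$. We have $|\tau v|\le|v|^q$, so $\tau$ induces a map on $\tilde F(t)^r$. This map is not nilpotent, because $\tau^rm$ has non-zero reduction.

By induction, $\|\tau^nm\|\le1$ for all $n$. So the coordinates of the reduction of $\tau^nm$ lie in $\tilde a^{-1}\tilde F[t]$ and have degree $\le0$. These reductions therefore span a finite-dimensional $\tilde F$-vector space. It is $\tau$-stable, and $\tau$ is not nilpotent on it.

By Lang's theorem this space contains a non-zero fixed vector. Lift it to an integral $F$-linear combination $v\in M$ of the $\tau^nm$. Then $|v|=1$ and $|\tau v-v|<1$. So $\tau^nv$ converges to a non-zero invariant in $M$. ∎

### 4.2 Strict Inequalities

Embed $M$ in some $T^l$. In $\bigwedge^rT^l$ put $\omega=m\wedge\dots\wedge\tau^{r-1}m$ and
$$\omega_{s,n}=(m\wedge\dots\wedge\tau^{s-1}m)\wedge(\tau^{s+n}m\wedge\dots\wedge\tau^{r-1+n}m),\qquad 0\le s\le r .$$
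Let $|\cdot|_{>N}$ denote the maximum norm of the coefficients of the $t^j$ with $j>N$. For $0\le s<r$ put, with $0^0=1$,
$$\mu_s=\max_{0\le i\le s<j\le r}\Big(|\omega_{i,1}|^{q^j-q^s}\,|\omega_{j,1}|^{q^s-q^i}\Big)^{1/(q^j-q^i)} .$$

**Lemma 4.4.** *Let $N\ge\deg\omega$ and $n=N+1$. Then $D$ is balanced if and only if*
$$|\omega_{s,n}|_{>N}\cdot|\omega|^{[n]-1}<\mu_s^{[n]}\qquad\text{for } 0\le s<r. \tag{4.2}$$

*Proof.* Put $b_i=0$ for $i\notin[0,r]$. The relations $\tau^iDm=0$ for $0\le i<n$ form a basis of the linear relations among $m,\dots,\tau^{r+n-1}m$. Their matrix is $(\sigma^ib_{j-i})$, and its last $n$ columns have determinant one. The duality of complementary minors gives
$$\omega_{s,n}=\pm\det(\sigma^ib_{s+j-i})_{0\le i,j<n}\cdot\omega .$$
(This is a dual Jacobi–Trudi identity; compare the seventh variation in [Ma].)

In particular $|\omega_{i,1}|=|b_i||\omega|$. So the logarithm of $\nu_s=\mu_s/|\omega|$ is the value at $q^s$ of the upper convex hull of the points $(q^i,\log|b_i|)$. Equivalently,
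$$\nu_s=\min_{c\in F^\times}|Dc|/|c|^{q^s}.$$
The minimum is attained because $b_0b_r\neq0$ and $|F^\times|$ is divisible. Inequality (4.2) reads $|\omega_{s,n}|_{>N}<|\omega|\nu_s^{[n]}$.

Multiply column $j$ of the determinant by $c^{q^{s+j}}$. Row $i$ then consists of images under $\sigma^i$ of coefficients of $Dc$. Hence
$$\|\omega_{s,n}\|\le\|\omega\|\cdot\big(|Dc|/|c|^{q^s}\big)^{[n]}\gamma^{\,n\deg(Dc)}. \tag{4.3}$$
Equality holds if $s$ is the largest index with $\|b_sc^{q^s}\|=\|Dc\|$, because the diagonal term of the determinant then strictly dominates.

If $D$ is balanced, apply (4.3) with a $c$ attaining $\nu_s$. This gives $\|\omega_{s,n}\|\le|\omega|\nu_s^{[n]}\gamma^N$, which implies (4.2).

Otherwise choose $c$ with $\deg(Dc)\ge1$, and let $s$ be the largest index just described. Then $s<r$, since $b_r=1$. Also $|Dc|/|c|^{q^s}=|b_s|=\nu_s$. Equality in (4.3) gives $|\omega_{s,n}|=|\omega|\nu_s^{[n]}$ and $\deg\omega_{s,n}\ge n>N$. So (4.2) fails. ∎

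### 4.3 Families

Call a function on $X$ a *maximum function* if it equals $|f|$ for a finite family $f$ in $B$. Products and maxima of maximum functions are maximum functions, and
$$\{|g|<|f|\}\cap\{|g'|<|f'|\}=\{\max(|g||f'|,\,|g'||f|)<|f||f'|\}. \tag{4.4}$$

If $(c_j)$ is a null sequence in $B$, there is an $N$ such that
$$|c_j|\le\tfrac12\max_{i\le N}|c_i|\quad\text{on }X,\qquad\text{for all }j>N. \tag{4.5}$$
Indeed, the ideal generated by the $c_j$ is closed and is generated by finitely many of them. By the open mapping theorem, $c_j$ is a combination of these generators with coefficients tending to zero.

*Proof of the "only if" assertions of Theorem 4.1.* We may assume $r\ge1$. Write $M$ as a direct summand of $B\langle t\rangle^l$, with generators $m_1,\dots,m_l$. Adjoin variables $z_\alpha$ with $\sigma z_\alpha=z_\alpha^q$, and put $m=\sum z_\alpha m_\alpha$. Define $\omega$ and $\omega_{s,n}$ as above. Each is a polynomial in the $z_\alpha$, and so is given by finitely many elements of $B\langle t\rangle$.

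For $x\in X$, take for $F$ a completed algebraic closure of $\mathcal H(x)(z_1,\dots,z_l)$ with the Gauss norm. By (4.5), the quantities $|\omega_{s,n}|$ and $|\omega_{s,n}|_{>N}$ are maximum functions of $x$. Also by (4.5), there is one $N$ with $\deg\omega\le N$ at all points where $\omega\ne0$. Put $n=N+1$.

Suppose that $\tau$ is injective at $x$. For each $i$, the $\tau^im_\alpha$ span the fiber over $Q$. So some product $m_{\alpha_0}\wedge\tau m_{\alpha_1}\wedge\dots\wedge\tau^{r-1}m_{\alpha_{r-1}}$ is non-zero. These products are the coefficients in $\omega$ of the pairwise distinct monomials $z_{\alpha_0}z_{\alpha_1}^q\cdots z_{\alpha_{r-1}}^{q^{r-1}}$. Hence $m$ is cyclic at $x$, and all $\mu_s$ are positive there. By Lemmas 4.3 and 4.4, $x\in U_r$ if and only if (4.2) holds.

Suppose that $\tau$ is not injective at $x$. Then $x\notin U_r$ by Lemma 1.1. Moreover $\mu_0=|\tau m\wedge\dots\wedge\tau^rm|=0$, so (4.2) fails.

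Thus (4.2) defines $U_r$ on all of $X$. Raise the inequalities to a power which clears the denominators of the exponents, and apply (4.4). We obtain $U_r=\{|g|<|f|\}$, where $f$ vanishes exactly where $\tau$ is not injective.

If $\tau$ is injective everywhere, the complement of $U_r$ is the union of the rational domains $\{|f|\le|g_i|\}$. This proves the assertion in (b).

For (a), let $d$ be the determinant of $\tau$ on $M/tM$. It is a section of the line bundle $(\det M/tM)^{\otimes(1-q)}$. It vanishes wherever $f$ does, and it has no zero on $U_r$. Multiply $|f|$ and $|g|$ by the maximum function of a set of generators of the ideal of $d$. This does not change the set $\{|g|<|f|\}$, and the new family $f$ has the same zeros as $d$. ∎

**Remark 4.5.** For a locally free algebraic $\tau$-sheaf on an affine variety, all series above are polynomials in $t$. The same proof then describes the locus of analytic triviality on the whole variety by one inequality $|g|<|f|$ between finite families of regular functions.

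## 5. Examples

Tensoring with $A$ over $\mathbb F_q[t]$ changes neither the rank nor the function $h$. So it suffices to construct examples for $A=\mathbb F_q[t]$.

**Lemma 5.1.** *Let $r\ge2$, and let $u\in T$ satisfy $|u-t|<1$. Let $g,f_1,\dots,f_r\in F$ with $f_r\ne0$. Put*
$$D=1+(f_1+gu)\tau+f_2^{[2]}\tau^2+\dots+f_r^{[r]}\tau^r,\qquad M=T[\tau]/T[\tau]D .$$

(a) *$M^\tau$ has rank $r$ if and only if $|g|<|f|$.*

(b) *If $f_1=\dots=f_{r-1}=0$ and $g=f_r$, then $M^\tau=0$.*

*Proof.* (a) Let $c\in F^\times$ and $y=|c|^{q-1}$. Looking at $c^{-1}Dc$, we see that $\deg(Dc)\le0$ if and only if
$$|g|\,y<\max\big(1,\ \max\nolimits_j(|f_j|y)^{[j]}\big).$$
For $y=1/|f|$ this says $|g|<|f|$. Conversely, the right side is always at least $|f|y$. Now apply Lemma 4.3.

(b) After rescaling the generator $m$ we have $D=1+u\tau+\tau^r$. In the basis $\tau^im$ the matrix of $\tau$ and its inverse are integral. So a non-zero invariant $v$ satisfies $|v|=|v|^q$, and it has norm one.

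The coordinates $v_i\in\tilde F[t]$ of its reduction satisfy
$$v_0=-\sigma v_{r-1},\qquad v_1=\sigma v_0-t\,\sigma v_{r-1},\qquad v_i=\sigma v_{i-1}\quad(2\le i<r).$$
The first and last conditions force all $v_i$ to be non-zero of the same degree. This contradicts the second. ∎

In Lemma 5.1 the matrix of $\tau$ is a companion matrix. It is linear in $u$, and its determinant $\pm f_r^{-[r]}$ does not involve $u$. Such matrices give $t$-modules of the shape considered by Pink in [BH, §7].

**Lemma 5.2.** *Let $\Delta(u)=\Delta_0+\Delta_1u$ be an $r\times r$ matrix over $B[u]$ with determinant in $B^\times$. Substitute $u=t/(1-t/\theta)$. Then the $\tau$-sheaf with matrix $\Delta(u)$ is isomorphic to that of an abelian $t$-module of rank and dimension $r$ over $B$.*

*Proof.* We have $(1-t/\theta)\Delta(u)=\Delta_0+tG$, where $G=-\theta^{-1}\Delta(-\theta)$ is invertible. Define an action on row vectors $x\in\mathbb G_a^r$ by
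$$\varphi_t(x)=(\sigma x-x\Delta_0)\,G^{-1}.$$
Its derivative $-\Delta_0G^{-1}$ has characteristic polynomial $(t-\theta)^r$. The coefficient of $\sigma$ is invertible, so the motive is free over $B[t]$ on the coordinate functions. In this basis $\tau$ has the matrix $\Delta_0+tG$. Multiplying the basis by the unit $\prod_{i\ge0}(1-t/\theta^{q^i})$ turns this matrix into $\Delta(u)$. ∎

*End of the proof of Theorem 4.1.* Let $U=\{|g|<|f|\}$, where $f$ has the same zeros as a section $d$ of a line bundle $\mathcal N$. The open subscheme $\{d\ne0\}$ of $\operatorname{Spec}B$ is affine. In its ring $R$ there is a relation $\sum e_jf_j=1$.

Replace $f$ and $g$ by the families $(e_lf_j)$ and $(e_lg_i)$. On $\{d\ne0\}$ this preserves the inequality, and now $|f|\ge1$. So we may append $1$ to $f$ as its last member.

Take the direct sum, over the members of $g$, of the companion matrices of Lemma 5.1. We obtain a matrix $\Delta(u)$ over $R[u]$ which is linear in $u$ and has determinant $\pm1$. By that lemma, its locus of analytic triviality in $\{d\ne0\}$ is $U$.

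Put $u=t$. For large $e$, the matrix $d^{e(q-1)}\Delta(t)$ extends to a matrix with entries in $\mathcal N^{e(q-1)}[t]$ which vanishes where $d$ does. It defines a $\tau$-sheaf on a sum of copies of $\mathcal N^{-e}\otimes_BB\langle t\rangle$. Where $d\ne0$, its fibers are isomorphic to those given by $\Delta(t)$. Where $d=0$, we have $\tau=0$. This proves (a).

By the theorem of Gerritzen and Grauert [BGR, §7.3.5], a special subset is a finite union of rational domains $\{|f|\le|g_0|\}$. We may append a small non-zero constant to each family $f$ without changing the domain. By (4.4) the complement of the special subset is then of the form $\{|g|<|f|\}$, where $f$ has no zeros. The construction above with $d=1$ proves (b). Taking $u=t/(1-t/\theta)$ and applying Lemma 5.2 proves (c). ∎

**Proposition 5.3.** *For every $r\ge2$ there is a family of abelian $t$-modules of rank $r$ on a smooth affinoid such that*
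$$H^{r-1}(U_k,\mathcal O)\ne0\qquad\text{for all }1\le k\le r .$$
*For this family the conclusion of Theorem 3.2 fails with $n=r-1$. So the bounds in Theorems 2.1 and 3.2 are optimal for all $k$ and $r$.*

*Proof.* Let $Y$ be the annulus $\{|\pi|\le|z_r|\le1\}$ and let $X=\mathbb B^{r-1}\times Y$. Apply Lemmas 5.1 and 5.2 with $f_j=z_j$ and $g=\pi$. Then $U_r=\{\max_j|z_j|>|\pi|\}$. So every $U_k$ contains $S\times Y$ and $\mathbb B^{r-1}\times\{|z_r|=1\}$.

By Lemma 5.1(b), no $U_k$ contains the point $(0,\dots,0,\pi)$. The ideal of the fiber $z_r=\pi$ is isomorphic to $\mathcal O$. Lemma 3.1 now gives the assertion. ∎

The last example shows that Theorem 4.1, unlike Theorem 2.1, does not extend to $k<r$.

**Example 5.4.** Let $L\subset\mathbb C_\infty$, and let $X=\mathbb B^1$ with coordinate $z$. Let $N$ be the $\tau$-sheaf of rank two generated by $m$ with $m+u\tau m+\tau^2m=0$. Let $M$ be obtained by adjoining a basis vector $e$ with $\tau e=e+zm$. By Lemma 5.2 it comes from a family of $t$-modules of rank three. We claim that $U_1$ is the complement of the Gauss point.

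The matrix of $\tau$ and its inverse are integral. So on each geometric fiber, reduction is a bijection on invariants, with inverse given by $\lim\tau^nv$ for any lift $v$. The reduction $\tilde N$ has no non-zero invariant, by the proof of Lemma 5.1(b). Therefore $h(x)\ge1$ if and only if the class of $\tilde zm$ in $\tilde N/(1-\tau)\tilde N$ is $\mathbb F_q[t]$-torsion.

In $\tilde N$ we have $tm=-(\tau+\tau^{-1})m$. So the $\tau^im$ with $i\in\mathbb Z$ span $\tilde N$ over $\tilde F$. They are independent, since otherwise $\tilde N$ would be finite-dimensional. The map $c\,\tau^im\mapsto c^{q^{-i}}$ identifies $\tilde N/(1-\tau)\tilde N$ with $\tilde F$, on which $t$ acts by $c\mapsto-c^q-c^{1/q}$.

The torsion elements for this action are those algebraic over $\mathbb F_q$. The reduction of $z(x)$ is algebraic over $\mathbb F_q$ for every $x$ except the Gauss point. This proves the claim.

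Finally, we consider the bound $n>r$ in Corollary 3.3. The conclusion fails for $n=r-1$ and every $k$, by the fiber $z_r=\pi$ in Proposition 5.3. It fails for $n=r$ and $k=1$, by the direct sum of the rank one $\tau$-sheaves $(z_j+\pi t)\sigma$; see [BH, Example 5.9]. We have not decided the remaining case.

**Question 5.5.** Does Corollary 3.3 hold for $n=r$ and $k\ge2$?
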